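# Moving point interactions in three dimensions: a short proof of the Dell'Antonio–Figari–Teta theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dell'Antonio, Figari and Teta on the Schrödinger equation with $n$ point interactions moving along $C^3$ paths in $\mathbb R^3$. It covers existence, uniqueness, the representation formula, the Volterra equation for the charges, and unitarity. One real function supplies both a gauge and a change of coordinates, which turn the problem into one with a constant operator domain. The Volterra equation then follows from the boundary condition, with no regularity theory for the charges. As a by-product, the evolution is a flow on the form domains for every $n$, as those authors conjectured.

## 1. Introduction

**Known results.** Dell'Antonio, Figari and Teta [2] proved the theorem below by starting from a Volterra equation for the charges. Their proof has four parts:

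- They solve that equation in $W^{1,1}$. This needs a bound for an oscillatory integral operator, whose proof they omit.
- They estimate oscillatory Fourier integrals to place the wave function in the form domain.
- They convert the Volterra equation into an integro-differential equation that expresses the weak Schrödinger equation.
- They obtain unitarity from a second, backward equation and a computation of adjoints.

This is the only proof I know for general $n$.

For $n=1$, Posilicano [7] gave a more conceptual proof of well-posedness. He translates the centre to the origin, constructs the point perturbations of $-\Delta+i\mathsf v\cdot\nabla$, computes their forms, and applies Kisyński's theorem. He needs only a $C^2$ path and obtains the flow on the form domains. For a $C^3$ path he also shows that the Galilei-boosted operator domains are preserved. A translation cannot freeze several centres, and [7] does not derive the Volterra equation.

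**What is new.**

1. For every $n$, one explicit unitary map reduces the problem to self-adjoint operators with a common domain. Each is a unitary conjugate of the given Hamiltonian plus a bounded potential, so no new extension or form has to be constructed. Existence and unitarity follow together, globally and in both time directions (§§3–4).
2. The Volterra equation is deduced afterwards, using only integrability of the charges and one pointwise kernel bound. It also gives uniqueness (§5).
3. The form-domain conjecture of [2] follows for all $n$ (§6, not needed for the theorem). I keep the $C^3$ hypothesis of [2] throughout.

**Borrowed ideas.** Freezing moving singularities by a local change of coordinates is familiar for Coulomb-type potentials [5, 9]. It is combined with a gauge transformation in [6], for delta potentials on the line, and in [3], for moving domains. The boosted domain appears in [7]. The calculation in Proposition 2 is the usual WKB conjugation.

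From the theory of point interactions we use only the static facts recalled in §2. The only evolution theorem used is Kato's classical one for a constant domain [4], and the appendix proves it.

## 2. Setting and statement

Let $\alpha\in\mathbb R^n$, and let $y_1,\dots,y_n\in C^3(\mathbb R;\mathbb R^3)$ satisfy $|y_j(t)-y_l(t)|\ge a>0$ for $j\ne l$. Put $G(x)=1/(4\pi|x|)$ and $G_j=G(\cdot-y_j(t))$. Inner products are antilinear in the first entry. The free group $U_0(t)=e^{it\Delta}$ has kernel $U_0(t;x)=(4\pi it)^{-3/2}e^{i|x|^2/4t}$. Complex powers are principal.

### The Hamiltonian

The form domain $V_t$ consists of the functions $\psi=\phi+\sum_jq_jG_j\in L^2$ with $\phi\in H^1_{\rm loc}$ and $\nabla\phi\in L^2$. The numbers $q_j$ are the *charges*. For $v=\xi+\sum_jc_jG_j\in V_t$, set
$$
\mathcal B_t(v,\psi)=(\nabla\xi,\nabla\phi)+\sum_j\bar c_j\Big(\alpha_jq_j-\sum_{l\ne j}G(y_j-y_l)q_l\Big).
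$$
This form is closed and bounded below. Its self-adjoint operator is
$$
H(t)\psi=-\Delta\phi=-\Delta\psi-\sum_jq_j\delta_{y_j(t)},
$$
on the domain $\mathcal D_t$ of those $\psi\in V_t$ with $\Delta\phi\in L^2$ and $(\psi-q_jG_j)(y_j)=\alpha_jq_j$ for all $j$ [1, 8].

Fix a real radial $\chi\in C_0^\infty(\{|x|<a/2\})$ with $\chi=1$ for $|x|\le a/4$, and put $g_j(t)=(\chi G)(\cdot-y_j(t))$. Since $(1-\chi)G$ is smooth with first and second derivatives in $L^2$,
$$
V_t=\Big\{\eta+\sum_jq_jg_j:\eta\in H^1\Big\},\qquad
\mathcal D_t=\Big\{\eta+\sum_jq_jg_j:\eta\in H^2,\ \eta(y_j)=\alpha_jq_j\Big\}.\tag{1}
$$
We use the norms $\|\eta\|_{H^1}+|q|$ and $\|\eta\|_{H^2}+|q|$. By the open mapping theorem they are equivalent to the form norm and the graph norm.

### The equation

The equation of [2] is
$$
i(v,\dot\psi(t))=\mathcal B_t(v,\psi(t))\qquad\text{for all }v\in V_t.\tag{2}
$$
Since $V_t\not\subset H^1$, the pairing on the left needs a definition. In [2, (37)] it is evaluated as an improper Plancherel integral. We take its Abel sum,
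$$
(v,\dot\psi):=\lim_{\varepsilon\downarrow0}(e^{\varepsilon\Delta}v,\dot\psi),
$$
which has the same value whenever the improper integral converges. The statement $\dot\psi\in V_t^*$ means that this limit exists and is a bounded functional of $v\in V_t$.

Regularity in time is left implicit in [2], where uniqueness comes from conservation of the norm, that is, from integrating (2) in time. We make this explicit as follows.

**Definition.** A *weak solution* is a locally absolutely continuous $\psi:\mathbb R\to H^{-1}$ such that $\psi(t)\in V_t$, the functions $q$ and $\nabla\phi$ are locally integrable in $t$ (with values in $\mathbb C^n$ and $L^2$), and (2) holds in integrated form:
$$
\lim_{\varepsilon\downarrow0}\int_{t_1}^{t_2}i(e^{\varepsilon\Delta}v,\dot\psi)\,dt=\int_{t_1}^{t_2}\mathcal B_t(v,\psi)\,dt.\tag{3}
$$
Here $t_1<t_2$ are arbitrary, and $v(t)=\eta+\sum_jc_jg_j(t)$ is any *test curve*, with fixed $\eta\in H^1$ and $c\in\mathbb C^n$.

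We prove uniqueness in this class, and our solution also satisfies (2) at every time. If one instead takes the rule $\frac d{dt}\|\psi\|^2=2\operatorname{Re}(\psi,\dot\psi)$ as part of the notion of solution, uniqueness is immediate because $\mathcal B_t$ is Hermitian.

### The theorem

Fix $s\in\mathbb R$, put $\kappa=4\sqrt\pi/\sqrt{-i}$, and define
$$
(\mathcal Ag)(t)=\kappa\int_s^t\frac{g(\sigma)}{\sqrt{t-\sigma}}\,d\sigma,
$$
$$
N_{jl}(t,\tau)=-i\kappa\int_\tau^t\frac{U_0(\sigma-\tau;y_j(\sigma)-y_l(\tau))-\delta_{jl}U_0(\sigma-\tau;0)}{\sqrt{t-\sigma}}\,d\sigma .
$$
For $j\ne l$ the last integral is improper at $\sigma=\tau$.

**Theorem** ([2, Theorems 2.1 and 2.2]). *Let $f\in C_0^\infty(\mathbb R^3\setminus\{y_1(s),\dots,y_n(s)\})$.*

**(a)** *There is exactly one weak solution with $\psi(s)=f$. It belongs to $C(\mathbb R;L^2)\cap C^1(\mathbb R;H^{-1})$ and has continuous charges. For every $t$, we have $\dot\psi(t)\in V_t^*$ and (2) holds.*

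**(b)** *For $t>s$, with $f_j(t)=(U_0(t-s)f)(y_j(t))$,*
$$
\psi(t)=U_0(t-s)f+i\sum_l\int_s^tU_0(t-\tau;\cdot-y_l(\tau))\,q_l(\tau)\,d\tau,\tag{4}
$$
$$
q_j(t)+\alpha_j(\mathcal Aq_j)(t)+\sum_l\int_s^tN_{jl}(t,\tau)q_l(\tau)\,d\tau=(\mathcal Af_j)(t).\tag{5}
$$
*The formulas for $t<s$ follow by applying these to $\overline{\psi(-t)}$, which is the weak solution for the paths $y_j(-t)$ with datum $\bar f$ at time $-s$.*

**(c)** *The map $f\mapsto\psi(t)$ extends uniquely to a unitary operator $U(t,s)$ on $L^2$. These operators form a strongly continuous propagator.*

Equation (5) is equation (16) of [2], with $C_j=N_{jj}$ and $D_{jl}=N_{jl}$. We check this at the end of §5, where we also correct a misprinted constant.

## 3. Freezing the centres

**Lemma 1** (Kato; proved in the appendix). *Let $K(t)$ be self-adjoint operators in $L^2$ with a common domain $\mathcal D$, and suppose $K\in C^1(\mathbb R;\mathcal L(\mathcal D,L^2))$. Then there is a strongly continuous unitary propagator $S(t,s)$, locally uniformly bounded on $\mathcal D$, with the following property. For $u_0\in\mathcal D$, the function $u=S(\cdot,s)u_0$ lies in $C(\mathbb R;\mathcal D)\cap C^1(\mathbb R;L^2)$ and solves $i\dot u=Ku$.*

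Define
$$
\theta(t,x)=\frac12\sum_j\chi(x-y_j(t))\;\dot y_j(t)\cdot(x-y_j(t)),\qquad p=\partial_t\theta+|\nabla\theta|^2 .
$$
Both functions are real, and smooth and compactly supported in $x$. Since $y_j\in C^3$, the function $p$ is $C^1$ in $(t,x)$.

Let $\Phi_t$ be the flow of the vector field $2\nabla\theta$, with $\Phi_0=\mathrm{id}$. On bounded time intervals, $\Phi_t$ is the identity outside a fixed compact set, and its $x$-derivatives are $C^1$ in $(t,x)$. The vector field equals $\dot y_j(t)$ within distance $a/4$ of $y_j(t)$. Hence
$$
\Phi_t(y_j(0)+x)=y_j(t)+x\qquad(|x|<a/4).\tag{6}
$$

Define strongly continuous families of unitary operators by
$$
(T_tu)(\Phi_t(x))=(\det D\Phi_t(x))^{-1/2}u(x),\qquad W_t=e^{i\theta(t)}T_t .
$$
The operator $T_t$ preserves $H^1$ and $H^2$, and by (6) it is a translation near each centre. By (1), it therefore maps $V_0$ onto $V_t$ and $\mathcal D_0$ onto $\mathcal D_t$, preserving the charges. Since $\theta(t,y_j(t))=0$, we have $(e^{\pm i\theta}-1)g_j\in H^1$. Thus $W_t:V_0\to V_t$ is also a charge-preserving isomorphism, with bounds locally uniform in $t$.

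Liouville's formula for the Jacobian gives
$$
\partial_t(T_tu)=-(2\nabla\theta\cdot\nabla+\Delta\theta)\,T_tu\tag{7}
$$
for $u\in C_0^\infty$. Integrating in $t$ and using density, we get (7) in $H^{-1}$ for all $u\in L^2$.

Now put
$$
K(t)=T_t^{-1}\big(H(t)+p(t)\big)T_t .
$$
It is self-adjoint on $\mathcal D_0$, because $p(t)$ is real and bounded. Moreover,
$$
K(t)=H(0)+(\Delta-T_t^{-1}\Delta T_t)+p(t,\Phi_t(\cdot)).
$$
The middle term is a differential operator of order at most two. Its coefficients are $C^1$ in $(t,x)$ and compactly supported in $x$, and by (6) they vanish on the balls $|x-y_j(0)|<a/4$. Outside these balls, the $\mathcal D_0$ norm controls the $H^2$ norm. So $K\in C^1(\mathbb R;\mathcal L(\mathcal D_0,L^2))$, and Lemma 1 applies. We obtain a strongly continuous unitary propagator
$$
U(t,s)=W_t\,S(t,s)\,W_s^{-1}.
$$

The space $W_s\mathcal D_0=e^{i\theta(s)}\mathcal D_s$ contains all the data in the theorem.

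**Proposition 2.** *Let $f\in W_s\mathcal D_0$ and $\psi(t)=U(t,s)f$. Then $\psi\in C^1(\mathbb R;H^{-1})$, and $\psi(t)\in V_t$ with locally bounded norm and continuous charges. It satisfies*
$$
i\dot\psi=-\Delta\psi-\sum_jq_j\delta_{y_j}=-\Delta\phi .\tag{8}
$$
*For $|x|<a/4$, locally uniformly in $t$,*
$$
\psi(t,y_j(t)+x)=q_j(t)\Big(G(x)+\alpha_j+\frac{i\,\dot y_j(t)\cdot x}{8\pi|x|}\Big)+O(|x|^{1/2}).\tag{9}
$$

*Proof.* Let $u(t)=S(t,s)W_s^{-1}f$ and $w=T_tu$, so that $\psi=e^{i\theta}w$. The regularity statements follow from $u\in C(\mathbb R;\mathcal D_0)\cap C^1(\mathbb R;L^2)$, the properties of $W_t$, and (7). Also by (7),
$$
i\dot w=(H(t)+p)w-2i\nabla\theta\cdot\nabla w-i(\Delta\theta)w .
$$
Therefore, as distributions on $\mathbb R^3$,
$$
i\dot\psi=e^{i\theta}\Big(-\Delta w-2i\nabla\theta\cdot\nabla w-i(\Delta\theta)w+|\nabla\theta|^2w-\sum_jq_j\delta_{y_j}\Big)
=-\Delta(e^{i\theta}w)-\sum_jq_j\delta_{y_j}.
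$$
This is (8). By (1), (6) and the embedding $H^2\subset C^{0,1/2}$,
$$
\psi(t,y_j(t)+x)=e^{i\dot y_j\cdot x/2}\,u(t,y_j(0)+x)=e^{i\dot y_j\cdot x/2}\big(q_jG(x)+\alpha_jq_j+O(|x|^{1/2})\big).
$$
Expanding the exponential gives (9). ∎

## 4. The weak equation

For any $\psi\in V_t$, measure the failure of the boundary condition by
$$
R_j^\varepsilon=(e^{\varepsilon\Delta}\psi)(y_j)-(\gamma_\varepsilon+\alpha_j)q_j,\qquad
\gamma_\varepsilon=(e^{\varepsilon\Delta}G)(0)=\frac{2}{(4\pi)^{3/2}\sqrt\varepsilon}.
$$
Let $v=\xi+\sum_jc_jG_j\in V_t$. Plancherel's formula and $-\Delta G_j=\delta_{y_j}$ give
$$
\begin{aligned}
(e^{\varepsilon\Delta}v,-\Delta\phi)&=(e^{\varepsilon\Delta}\nabla\xi,\nabla\phi)+\sum_j\bar c_j\,(e^{\varepsilon\Delta}\phi)(y_j)\\
&=\mathcal B_t(v,\psi)+\sum_j\bar c_jR_j^\varepsilon+E_\varepsilon,
\end{aligned}\tag{10}
$$
where
$$
E_\varepsilon=((e^{\varepsilon\Delta}-1)\nabla\xi,\nabla\phi)+\sum_{j\ne l}\bar c_jq_l\,(G-e^{\varepsilon\Delta}G)(y_j-y_l).
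$$
Along a test curve, $\nabla\xi$ is a finite sum of translates of fixed $L^2$ functions. Also $e^{\varepsilon\Delta}G\to G$ uniformly on $|x|\ge a$. Hence $|E_\varepsilon|\le o(1)(\|\nabla\phi\|+|q|)$, with $o(1)$ uniform in $t$.

Condition (3) with $c=0$ says that (8) holds for almost every $t$. Given this, (10) shows that (3) for general $c$ is equivalent to
$$
\lim_{\varepsilon\downarrow0}\int_{t_1}^{t_2}R_j^\varepsilon(t)\,dt=0\qquad\text{for all }j,\ t_1,\ t_2.\tag{11}
$$

**Existence and unitarity.** Take $\psi$ from Proposition 2 and integrate (9) against the heat kernel. The odd term integrates to zero, and the region $|x|\ge a/4$ contributes an exponentially small error. Thus
$$
R_j^\varepsilon=O(\varepsilon^{1/4})\quad\text{locally uniformly in }t.\tag{12}
$$
So $\psi$ is a weak solution. Moreover, by (8), (10) and (12),
$$
i(e^{\varepsilon\Delta}v,\dot\psi(t))\to\mathcal B_t(v,\psi(t))
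$$
for every $t$ and every $v\in V_t$. This gives both $\dot\psi(t)\in V_t^*$ and (2).

We have proved (a), apart from uniqueness. We have also proved (c), since $U(t,s)$ is unitary and the admissible data are dense in $L^2$.

## 5. The charge equation and uniqueness

Let $\psi$ be *any* weak solution with $\psi(s)=f$, where $f$ is as in the theorem. Conditions (8) and (11) are invariant under the time reversal in (b). It therefore suffices to work on a bounded interval $[s,s']$, on which constants may depend.

By (8), the function $\tau\mapsto U_0(t-\tau)\psi(\tau)$ has derivative $i\sum_lq_l(\tau)U_0(t-\tau)\delta_{y_l(\tau)}$ in $H^{-3}$. Integration gives (4), with the integral converging in $H^{-2}$.

To obtain (5), we insert (4) into (11). For $\tau<\sigma$ write
$$
z=\varepsilon+i(\sigma-\tau),\qquad \rho=\tfrac14|y_j(\sigma)-y_l(\tau)|^2,\qquad
k^\varepsilon_{jl}(\sigma,\tau)=\frac{e^{-\rho/z}-\delta_{jl}}{(4\pi z)^{3/2}},
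$$
and set
$$
N^\varepsilon_{jl}(t,\tau)=-i\kappa\int_\tau^t\frac{k_{jl}^\varepsilon(\sigma,\tau)}{\sqrt{t-\sigma}}\,d\sigma .
$$

**Lemma 3.** *For $s\le\tau<t\le s'$, the integral defining $N_{jl}(t,\tau)$ exists, and $N_{jl}^\varepsilon(t,\tau)\to N_{jl}(t,\tau)$ as $\varepsilon\downarrow0$. Uniformly in small $\varepsilon$,*
$$
|N_{jl}^\varepsilon(t,\tau)|\le C(t-\tau)^{-1/2}.
$$

*Proof.* Note that $\operatorname{Re}(1/z)\ge0$ and $|z|\ge\sigma-\tau$.

If $j=l$, then $|e^{-\rho/z}-1|\le\rho/|z|\le C(\sigma-\tau)$. So $|k_{jj}^\varepsilon|\le C(\sigma-\tau)^{-1/2}$. Hence $N^\varepsilon_{jj}$ is bounded, and it converges by dominated convergence.

Let $j\ne l$. Choose $h_0>0$ so that $\rho\ge a^2/16$ whenever $\sigma-\tau\le h_0$. Take $\varepsilon\le h_0$ and put $h=t-\tau$. If $h<\varepsilon$, then $\operatorname{Re}(1/z)\ge1/(2\varepsilon)$. So $|k^\varepsilon_{jl}|\le\varepsilon^{-3/2}e^{-a^2/(32\varepsilon)}\le C$, and the bound follows.

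If $\varepsilon\le h$, split the integral at $\sigma=\tau+b$, where $b=hh_0/(h+h_0)$. Then $b<h_0$, $b$ is comparable to $h$, and $h-b$ is comparable to $h^2$. The part over $[\tau+b,t]$ is at most
$$
Cb^{-3/2}(h-b)^{1/2}\le Ch^{-1/2}.
$$
On $[\tau,\tau+b]$, differentiation shows that
$$
k_{jl}^\varepsilon=\partial_\sigma F+O\big((\sigma-\tau)^{-1/2}\big),\qquad
F=-i(4\pi)^{-3/2}\,\frac{z^{1/2}}{\rho}\,e^{-\rho/z},\qquad |F|\le Ch^{1/2}.
$$
The remainder contributes $O(1)$. After one integration by parts, the term $\partial_\sigma F$ contributes at most $C(h-b)^{-1/2}\sup|F|\le Ch^{-1/2}$.

The same integration by parts works for $\varepsilon=0$, where $F\to0$ as $\sigma\downarrow\tau$. This shows that the improper integral exists. After the integration by parts, the boundary terms converge as $\varepsilon\downarrow0$, and the integrals converge by dominated convergence. ∎

**Proof of (5).** Apply $e^{\varepsilon\Delta}$ to (4) at time $\sigma$ and evaluate at $y_j(\sigma)$. With $f_j^\varepsilon(\sigma)=(e^{\varepsilon\Delta}U_0(\sigma-s)f)(y_j(\sigma))$, we get
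$$
R_j^\varepsilon(\sigma)=f_j^\varepsilon(\sigma)-(\gamma_\varepsilon+\alpha_j)q_j(\sigma)
+i\int_s^\sigma\Big(\frac{q_j(\tau)}{(4\pi z)^{3/2}}+\sum_lk_{jl}^\varepsilon(\sigma,\tau)q_l(\tau)\Big)d\tau .
$$
The kernels are bounded for $\varepsilon>0$, so we may apply $\mathcal A$ and use Fubini's theorem:
$$
\mathcal AR_j^\varepsilon(t)=\mathcal Af_j^\varepsilon(t)-\alpha_j\mathcal Aq_j(t)
-\sum_l\int_s^tN_{jl}^\varepsilon(t,\tau)q_l(\tau)\,d\tau-\int_s^tm_\varepsilon(t-\tau)q_j(\tau)\,d\tau .\tag{13}
$$
Here
$$
m_\varepsilon(h)=\frac{\kappa}{(4\pi)^{3/2}}\Big(\frac2{\sqrt{\varepsilon h}}-i\int_0^h\frac{d\sigma}{\sqrt{h-\sigma}\,(\varepsilon+i\sigma)^{3/2}}\Big)
=\frac{e^{i\pi/4}}\pi\,\frac{\sqrt\varepsilon}{\sqrt h\,(\varepsilon+ih)},
$$
because the integrand has the primitive $-2(\varepsilon+ih)^{-1}(h-\sigma)^{1/2}(\varepsilon+i\sigma)^{-1/2}$. Thus $m_\varepsilon(h)=\varepsilon^{-1}m_1(h/\varepsilon)$, with $m_1\in L^1(0,\infty)$ and $\int_0^\infty m_1=1$. So $m_\varepsilon$ is an approximate identity.

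Also $f_j^\varepsilon\to f_j$ uniformly, since $\hat f\in L^1$. Let $Z_j$ be the right side of (5) minus its left side. By (13) and Lemma 3,
$$
\mathcal AR_j^\varepsilon\to Z_j\quad\text{in }L^1(s,s').
$$
The operator $\mathcal A$ is bounded on $L^1(s,s')$. It satisfies Abel's identity $\mathcal A^2g(t)=\pi\kappa^2\int_s^tg$, so it is injective. By (11), $\mathcal A^2R_j^\varepsilon\to0$ pointwise. Hence $\mathcal AZ_j=0$, and (5) holds almost everywhere.

For the solution of §3 the charges are continuous, so the right side of (13) converges to $Z_j(t)$ at every $t>s$. By (12), equation (5) then holds at every $t>s$. This proves (b).

**Uniqueness.** The difference of two weak solutions with the same datum satisfies (4) and (5) with $f=0$. By Lemma 3, its charges obey
$$
|q(t)|\le C\int_s^t(t-\tau)^{-1/2}|q(\tau)|\,d\tau
$$
almost everywhere. Hence $I_\lambda=\int_s^{s'}e^{-\lambda t}|q(t)|\,dt$ satisfies $I_\lambda\le C\sqrt{\pi/\lambda}\,I_\lambda$. Taking $\lambda$ large gives $q=0$, and then (4) gives $\psi=0$. The theorem is proved. ∎

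**Comparison with the kernels of [2].** Put $h=\sigma-\tau$, $d=y_j(\sigma)-y_j(\tau)$, $\omega=|d|^2/(4h)$ and $\beta(\omega)=\int_0^1e^{i\omega r^2}dr$. Formulas (17)–(20) of [2] read
$$
C_j(t,\tau)=-\frac1\pi\int_\tau^t\Big(iA_{jj}+\partial_\tau B_{jj}+\frac{B_{jj}-1}{2h}\Big)\frac{d\sigma}{\sqrt{(t-\sigma)h}},
$$
with $B_{jj}=\beta(\omega)$ and $iA_{jj}=\beta'(\omega)\,d\cdot\dot y_j(\tau)/(2h)$. We have
$$
\partial_\tau\omega=\frac\omega h-\frac{d\cdot\dot y_j(\tau)}{2h},\qquad \beta+2\omega\beta'=e^{i\omega}.
$$
So the bracket equals $(e^{i\omega}-1)/(2h)$. Since $-i\kappa(4\pi i)^{-3/2}=-1/(2\pi)$, this gives $C_j=N_{jj}$.

For $j\ne l$, $N_{jl}$ is the kernel $D_{jl}$ of [2, (21)], except that the prefactor printed there is $\sqrt{-2i}/\pi=(2\pi)^{-3/2}(-i\kappa)$. The extra factor $(2\pi)^{-3/2}$ is a normalisation slip. From its second line on, the computation [2, (49)] uses our constant.

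## 6. By-product: the flow on the form domains

**Corollary.** *$U(t,s)$ is an isomorphism of $V_s$ onto $V_t$. For every $f\in V_s$, the function $\psi(t)=U(t,s)f$ is the unique weak solution with $\psi(s)=f$, and $t\mapsto W_t^{-1}\psi(t)$ is continuous in $V_0$.*

*Proof.* The form domain $V_0$ is the interpolation space $[L^2,\mathcal D_0]_{1/2}$. Hence $S(t,s)$ is locally uniformly bounded on $V_0$. By density of $\mathcal D_0$, it is strongly continuous in $t$ there. This gives the isomorphism and the continuity. Uniqueness was proved in §5.

Choose $f_m\in W_s\mathcal D_0$ with $f_m\to f$ in $V_s$. The weak solutions $U(t,s)f_m$ converge to $\psi(t)$ in $V_t$, locally uniformly in $t$. By (8), they also converge locally in $C^1(\mathbb R;H^{-1})$.

To pass to the limit in (3), it suffices to bound the integral on its left by $C\sup_{[t_1,t_2]}\|\psi(t)\|_{V_t}$, uniformly in $\varepsilon\le1$. Integration by parts in time gives
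$$
\int_{t_1}^{t_2}(e^{\varepsilon\Delta}v,\dot\psi)\,dt=(e^{\varepsilon\Delta}v,\psi)\Big|_{t_1}^{t_2}+\sum_j\bar c_j\int_{t_1}^{t_2}(\dot y_j\cdot\nabla e^{\varepsilon\Delta}g_j,\psi)\,dt .
$$
In the last integral, decompose $\psi$ as in (1). For the $H^1$ part, move the gradient across. The term containing $q_jg_j$ vanishes by parity. The terms containing $q_lg_l$ with $l\ne j$ are uniformly bounded, because the supports of $g_j$ and $g_l$ stay a positive distance apart. ∎

## Appendix: proof of Lemma 1

This is the standard argument by Yosida approximation. Work on a compact time interval.

For $\mu>0$ let $K_\mu=K(1+\mu^2K^2)^{-1}$. It is a linear combination of the resolvents $(K\pm i/\mu)^{-1}$, so it is norm continuous in $t$ as a map $L^2\to\mathcal D$. The equation $i\dot u=K_\mu u$ therefore has a unitary propagator $S_\mu$, and $u_\mu=S_\mu(\cdot,s)u_0$ is $C^1$ with values in $\mathcal D$.

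Put $\zeta_\mu=(K+i)u_\mu$ and $Q=\dot K(K+i)^{-1}$. The operator $Q$ is bounded and norm continuous. We have $\dot\zeta_\mu=-iK_\mu\zeta_\mu+Q\zeta_\mu$, that is,
$$
\zeta_\mu(t)=S_\mu(t,s)(K(s)+i)u_0+\int_s^tS_\mu(t,\tau)Q(\tau)\zeta_\mu(\tau)\,d\tau .
$$
Iteration gives a series for $\zeta_\mu$ whose $m$-th term is at most $C^{m+1}\|u_0\|_{\mathcal D}/m!$, uniformly in $\mu$.

Since $|x-x/(1+\mu^2x^2)|\le\mu x^2/2$ for real $x$, the spectral theorem gives
$$
\Big|\frac d{dt}\|u_\mu-u_\nu\|^2\Big|\le2\,|(u_\mu,(K_\mu-K_\nu)u_\nu)|\le(\mu+\nu)\|\zeta_\mu\|\,\|\zeta_\nu\|\le C(\mu+\nu)\|u_0\|_{\mathcal D}^2 .
$$
So as $\mu\downarrow0$, $S_\mu(t,s)$ converges strongly, uniformly in $t$ and $s$, to a strongly continuous propagator $S(t,s)$ of isometries. These are unitary because $S(t,s)S(s,t)=1$.

The series for $\zeta_\mu$ now converges term by term, uniformly in $t$. Hence $u_\mu\to u=S(\cdot,s)u_0$ uniformly in $\mathcal D$, and $\|u(t)\|_{\mathcal D}\le C\|u_0\|_{\mathcal D}$. Passing to the limit in $u_\mu(t)=u_0-i\int_s^tK_\mu u_\mu\,d\tau$ gives $u\in C^1(\mathbb R;L^2)$ and $i\dot u=Ku$. ∎
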